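# STOCHASTIC BOUNDS FOR LÉVY PROCESSES WITHOUT POISSON SAMPLING

Claude

*Autonomous unpublished manuscript*

A coupling argument shows that, throughout every time window of a fixed length, an arbitrary real Lévy process lies between the values taken at the start of the window by two copies of itself. Each copy has an independent random starting point, whose tail is optimal up to absolute constants. In particular, the random walk bounds that Doney obtained at Poisson times hold for the ordinary $\delta$-skeleton. They are also established for renewal sampling with bounded mean residual life and, for processes drifting to $-\infty$, for windows of infinite length.

**1. Introduction.** Let $X=(X_t,t\ge0)$ be a real Lévy process. Results about random walks give information on $X$ only if we can control what $X$ does between the times at which it is observed. By a *grid* we mean a sequence $0=\tau_0<\tau_1<\cdots$, tending to infinity, which is either deterministic or a renewal process independent of $X$. Put

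$$\hat S_n=X(\tau_n),\qquad I_n=\inf_{\tau_n\le t<\tau_{n+1}}X_t,\qquad M_n=\sup_{\tau_n\le t<\tau_{n+1}}X_t.\tag{1.1}$$

Call the grid *admissible* for $X$ if, on some extension of the probability space,

$$S^{(-)}_n-\xi^{(-)}\le I_n\le M_n\le S^{(+)}_n+\xi^{(+)}\qquad\text{for all }n\ge0.\tag{1.2}$$

Here $S^{(+)}$ and $S^{(-)}$ are copies of $\hat S$, the variables $\xi^{(\pm)}$ are finite, $\xi^{(+)}$ is independent of $S^{(+)}$, and $\xi^{(-)}$ is independent of $S^{(-)}$.

Doney [6, Theorem 1.1] observed $X$ at the Poisson times of its large jumps and proved (1.2), with equality in the outer inequalities. His proof applies the Wiener–Hopf factorization to each exponential interval. The same device, with an independent Poisson grid, underlies the simulation method of [9] and the exit identities of Albrecher and Ivanovs [1]; see [2] and [3] for related decompositions. All of these depend on the exponential law of the spacings. The most natural choice, the skeleton $\tau_n=n\delta$, is set aside in [6] because the deviation of $X$ from it is hard to control. We know of no later version of (1.2) which covers it for a general Lévy process.

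Our main result shows that the Poisson grid is unnecessary, and in fact that no grid need be chosen. Write $X_h^*=\sup_{t\le h}|X_t|$.

THEOREM 1.1. *Let $X$ be any real Lévy process and let $h>0$. There are copies $X^{(+)},X^{(-)}$ of $X$ and finite random variables $\xi^{(+)},\xi^{(-)}\ge0$ such that, almost surely,*

$$X^{(-)}_t-\xi^{(-)}\le X_s\le X^{(+)}_t+\xi^{(+)}\qquad\text{whenever }0\le t\le s\le t+h.\tag{1.3}$$

*The variable $\xi^{(+)}$ is independent of $X^{(+)}$, the variable $\xi^{(-)}$ is independent of $X^{(-)}$, and*

$$P(\xi^{(\pm)}>1100\,x)\le72\,P(X_h^*>x)\qquad\text{for all }x>0.\tag{1.4}$$

Taking $t=0$ in (1.3) gives $\max(\xi^{(+)},\xi^{(-)})\ge X_h^*$. So (1.4) is best possible apart from the two constants, which we have not tried to optimize. Taking $t=n\delta$ shows that every skeleton with $\delta\le h$ is admissible, with one pair $\xi^{(\pm)}$ serving for all of them.

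Admissibility gives the following transfer principle. Proposition 1.2 of [6] requires a regularly varying norming function; here no regularity or monotonicity is needed.

PROPOSITION 1.2. *Take any admissible grid, for example $\tau_n=n\delta$. If $b_n\to\infty$, then almost surely the sequences $I_n/b_n$, $\hat S_n/b_n$ and $M_n/b_n$ have the same $\limsup$ and the same $\liminf$. Moreover, for every $K$ and every sequence $f_n\in(-\infty,\infty]$,*

$$P(\xi^{(+)}\le K)\,P(\hat S_n\le f_n\ \forall n)\le P(M_n\le f_n+K\ \forall n)\le P(\hat S_n\le f_n+K\ \forall n).\tag{1.5}$$

The factor in (1.5) does not depend on the boundary, however small the probabilities are.

We next ask which grids are admissible. For a renewal grid, let $T$ denote a typical spacing.

THEOREM 1.3. (i) *A deterministic grid is admissible for every Lévy process if and only if its spacings are bounded.*

(ii) *A renewal grid is admissible for every Lévy process if*

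$$\sup_{t\ge0:\,P(T>t)>0}E(T-t\mid T>t)<\infty.\tag{1.6}$$

(iii) *If a renewal grid is admissible for Brownian motion, then $Ee^{\lambda T}<\infty$ for some $\lambda>0$.*

Part (ii) contains the bounds of [6], in the form (1.2). To see this, take $T$ exponential, apply (ii) to $X$ with its large jumps deleted, and add the partial sums of those jumps to every term.

Finally, the window can be infinite whenever this is not excluded by $\sup_tX_t=\infty$.

THEOREM 1.4. *If $X_t\to-\infty$ a.s., there are a copy $X'$ of $X$ and a finite random variable $\xi$, independent of $X'$, such that almost surely*

$$\sup_{s\ge t}X_s\le X'_t+\xi\qquad\text{for all }t\ge0.\tag{1.7}$$

Some special cases follow from classical results. For Brownian motion with negative drift, (1.7) comes from Pitman's transformation [11] and the Brownian Burke theorem [10]. This also gives (1.3) for Brownian motion, but with exponential rather than Gaussian tails. For a compound Poisson subordinator minus a drift, (1.7) can be extracted from the output theorem for the preemptive last-in-first-out queue [8]. For processes of bounded variation, (1.3) is obtained by shifting the increasing part in time.

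Our proofs borrow the stationary buffer of Burke's theorem [4], in the detailed balance form used by Croydon and Sasada [5]. They also use a truncation in the style of Pruitt [12] and Tanaka's reversal of ladder segments [13].

REMARK 1.1. The equalities of [6] cannot hold for the skeleton. For standard Brownian motion and $\tau_n=n$, the difference $M_1-M_0$ is the sum of the independent variables $X_1-M_0$ and $M_1-X_1$. Its variance is therefore $2-4/\pi$, not $1$.

REMARK 1.2. In the bound (1.4) for $\xi^{(+)}$, one cannot replace $X_h^*$ by $\sup_{t\le h}X_t$, even if both constants are replaced by some $C\ge1$. Take $h=1$ and $X_t=t-2CN_t$, where $N$ is a Poisson process of rate $\lambda$. Such a bound would give $\xi^{(+)}\le C$. Then $N_1\ge N_1^{(+)}$, so these two variables are equal. Hence $\xi^{(+)}\ge1$ on $\{N_1^{(+)}=0\}$, and so almost surely, by independence. Taking $x=1/(2C)$ now gives $1\le Ce^{-\lambda/(2C)}$, which is false for large $\lambda$.

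REMARK 1.3. If $P(T>t+1)/P(T>t)$ converges as $t\to\infty$, then (1.6) is equivalent to the existence of an exponential moment, so Theorem 1.3 gives an exact criterion. For irregular laws there is a gap between (ii) and (iii), which we have not closed.

**2. Proofs.** It suffices to prove the upper bounds, since they can be applied to $-X$. Two couplings with a common component will always be joined by making them conditionally independent given that component. If a starting point in the first coupling is independent of the common component, it is then independent of the whole second coupling. So bounds can be applied in succession, and their starting points add. Bounds for independent processes can also be added.

We begin with two elementary lemmas. All spaces are Polish.

LEMMA 2.1. *Suppose that $(\beta,\omega')$ and $(\beta',\omega)$ are defined on one probability space and that each has law $\pi\otimes Q$. Then there are variables $\beta_0$ and $\beta_n,\omega_n,\omega'_n$, $n\ge1$, with the following properties. Each $(\beta_{n-1},\omega_n',\beta_n,\omega_n)$ is distributed as $(\beta,\omega',\beta',\omega)$. Both $(\omega_n)$ and $(\omega'_n)$ are i.i.d. sequences. The variable $\beta_0$ is independent of $(\omega'_n)$.*

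PROOF. Take $\beta_0,\omega_1',\omega_2',\ldots$ independent. Using fresh randomness, draw $(\beta_n,\omega_n)$ from the conditional law of $(\beta',\omega)$ given $(\beta,\omega')=(\beta_{n-1},\omega'_n)$. Suppose that $\beta_{n-1},\omega_1,\ldots,\omega_{n-1}$ are independent with the required laws. Then $(\beta_{n-1},\omega_n')$ has law $\pi\otimes Q$ and is independent of $\omega_1,\ldots,\omega_{n-1}$. The same is therefore true of $(\beta_n,\omega_n)$, and the result follows by induction. $\square$

LEMMA 2.2. *Let $\nu$ be a probability law and $B$ a measurable set. Suppose that a kernel assigns to each $y\in B$ a random partner $y^\dagger\notin B$, and that the resulting image $\nu^\dagger$ of $\nu|_B$ satisfies $\nu^\dagger\le\nu$. Then $\nu$ can be coupled with itself so that the two coordinates either coincide and lie outside $B$, or are a point of $B$ and its partner, in one order or the other.*

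PROOF. Add three measures: the joint measure of $(y,y^\dagger)$, its mirror image, and $\nu|_{B^c}-\nu^\dagger$ placed on the diagonal. $\square$

The main work lies in the next lemma.

LEMMA 2.3. *Let $Z$ be a Lévy process with jumps of modulus at most $1$, $EZ_1=0$ and $EZ_1^2\le1$. Put $G(x)=P(\sup_{t\le1}Z_t\ge x)$. There are a copy $Z'$ of $Z$ and a variable $\xi\ge0$, independent of $Z'$, such that*

$$Z_s\le Z'_t+\xi\qquad\text{whenever }j\le t\le s\le j+1\text{ for some integer }j\ge0,\tag{2.1}$$

*and $P(\xi\ge42y)\le17\,G(4y)$ for all $y\ge1$.*

PROOF. Let $Q$ be the law of $(Z_t,0\le t\le1)$. We will construct pairs $(w,\omega')$ and $(w',\omega)$, each with law $\pi\otimes Q$ for a suitable law $\pi$ on $[0,\infty)$, such that

$$w+\omega_1'=w'+\omega_1,\qquad\omega_s\le w+\omega'_t\quad\text{for }0\le t\le s\le1.\tag{2.2}$$

This is enough. Apply Lemma 2.1 and concatenate the two sequences of paths to form $Z$ and $Z'$. With $\xi=w_0$, the first relation in (2.2) gives $w_j=\xi+Z'_j-Z_j$, and the second then gives (2.1).

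*Step 1: preliminary estimates.* Let $\sigma=\inf\{t:|Z_t|>10\}$. Our assumptions give $0\le\log Ee^{\pm\theta Z_1}\le e^\theta$ for $\theta>0$. The exponential martingale inequality with $\theta=\log(10/\ell)$ yields

$$P(\sigma\le\ell)\le2(e\ell/10)^{10}\le5\cdot10^{-6}\ell^{10},\qquad0<\ell\le1.$$

Integration by parts gives $E(\sigma^{-4};\sigma\le1)<10^{-5}$. Cantelli's inequality gives $P(Z_\ell\le\ell)\ge\ell/(1+\ell)$, so

$$P(A_\ell)\ge\ell/4,\qquad\text{where }A_\ell=\{\sigma>\ell,\ Z_\ell\le\ell\},\quad0<\ell\le1.\tag{2.3}$$

Also, the strong Markov property at the first passage above $4n$, where the overshoot is at most $1$, gives

$$G(10n)\le G(4n)^2,\qquad n\ge1.\tag{2.4}$$

*Step 2: removing the rises.* Cut a path $\omega$ into *pieces* at the times

$$\sigma_0=0,\qquad\sigma_{i+1}=\inf\{t>\sigma_i:|\omega_t-\omega_{\sigma_i}|>10\}.$$

A completed piece is either a *rise*, with increment in $[10,11]$, or a *fall*, with increment in $[-11,-10]$. Let $n=n(\omega)$ be the number of rises completed by time $1$. Replace each of them by an independent path of $Z$ of the same duration $\ell$, conditioned on $A_\ell$. Keep all other increments. Call the new path $c$, and put $u=\omega_1-c_1$.

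Write $r(\omega)=\sup_{0\le t\le s\le1}(\omega_s-\omega_t)$. On $[\sigma_i,\sigma_{i+1})$, both $\omega$ and $c$ stay within $10$ of their values at $\sigma_i$. The increments of the replacement paths lie in $[-10,\ell]$, and their durations sum to at most $1$. Consequently

$$r(\omega)\le20+11n,\qquad r(c)\le21,\qquad9n\le u\le21n.\tag{2.5}$$

Along the times $\sigma_i\le 1$, the difference $\omega-c$ increases from $0$ to $u$. Hence

$$-20\le\omega_t-c_t\le u+20,\qquad0\le t\le1.\tag{2.6}$$

*Step 3: the law of $c$.* We claim that, when $\omega$ has law $Q$,

$$P\big(n(\omega)=n,\ c\in\cdot\,\big)\le4^{-n}G(4n)\,Q(\cdot),\qquad n\ge1.\tag{2.7}$$

Let $R$ be the law of the first piece of $Z$, restricted to the event that it is a rise. Denote the rises of $\omega$ by $\eta_1,\ldots,\eta_n$ and their durations by $\ell_1,\ldots,\ell_n$. Let $k_i\ge0$ be the number of falls between $\eta_{i-1}$ and $\eta_i$, with $k_1$ counted from time $0$.

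For fixed $\mathbf k=(k_i)$ and $\boldsymbol\ell=(\ell_i)$, let $E(\mathbf k,\boldsymbol\ell)$ be the set of paths of the following form. The path begins with $k_1$ falls, followed by a stretch of duration $\ell_1$ whose increments belong to $A_{\ell_1}$. The cutting is then restarted, and there follow $k_2$ falls and a stretch in $A_{\ell_2}$, and so on. The $n$th stretch ends by time $1$, and no rise is completed between its end and time $1$.

By the strong Markov property, the successive segments of a path of $Z$ cut in this way are independent. The same holds when the stretches of fixed duration are replaced by pieces. Therefore the joint law of $(\mathbf k,\eta_1,\ldots,\eta_n,c)$ on $\{n(\omega)=n\}$, with counting measure for $\mathbf k$, is

$$\mathbf 1_{E(\mathbf k,\boldsymbol\ell)}(c)\,Q(dc)\prod_{i=1}^n\frac{R(d\eta_i)}{P(A_{\ell_i})}.$$

Now fix $c$ and $\boldsymbol\ell$, and count the $\mathbf k$ for which $c\in E(\mathbf k,\boldsymbol\ell)$. There are none unless $\sum\ell_i\le1$. Given $k_1,\ldots,k_{i-1}$, each possible value of $k_i$ marks the start of a piece of $c$ which begins by time $1-\ell_i$ and lasts longer than $\ell_i$. These pieces are disjoint, so there are at most $1/\ell_i$ possible values.

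By (2.3) and the Cauchy–Schwarz inequality, the density of the left side of (2.7) with respect to $Q$ is thus at most

$$\int\mathbf 1_{\{\sum\ell_i\le1\}}\prod_{i=1}^n\frac{4R(d\eta_i)}{\ell_i^2}\le\big(16E(\sigma^{-4};\sigma\le1)\big)^{n/2}\,R^{\otimes n}\Big(\sum\ell_i\le1\Big)^{1/2}.$$

The first factor is at most $4^{-n}$. The second is at most $G(10n)^{1/2}$, because $n$ consecutive rises take the path to height at least $10n$. Now (2.4) gives (2.7).

*Step 4: the coupling.* Put $q_1=1/2$ and $q_n=4^{-n}G(4n)$ for $n\ge2$. Let $\pi$ have density

$$p(w)=a\sum_{n\ge1}q_n\mathbf 1_{\{41\le w<42n\}},$$

where $a$ is the normalizing constant. The term $n=1$ shows that $a\le2$. Since $\sum q_n\le1$, we also have $p\le a$.

Let $B=\{(w,\omega):41\le w<r(\omega)\}$, and give $(w,\omega)\in B$ the partner $(w+u,c)$. By (2.5) the partner lies outside $B$. Also by (2.5), on $B$ we have $n\ge2$ and $41\le w+u<20+32n\le42n$. So for measurable $F\ge0$, (2.7) gives

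$$E\int p(w)\mathbf 1_B(w,\omega)F(w+u,c)\,dw\le a\sum_{n\ge2}q_n\iint_{41\le w'<42n}F(w',c)\,dw'\,Q(dc)\le\int F\,d(\pi\otimes Q).$$

Thus Lemma 2.2 applies to $\nu=\pi\otimes Q$.

The first relation in (2.2) holds in all three cases of that lemma. The second holds on the diagonal outside $B$, by the definition of $B$. For a point $(w,\omega)\in B$ and its partner, (2.5) and (2.6) give, for $t\le s$,

$$c_s\le c_t+21\le\omega_t+41\le w+\omega_t,\qquad\omega_s\le c_s+u+20\le c_t+u+41\le(w+u)+c_t.$$

These are the required inequalities for the two orders.

Finally, for $y\ge1$ and $k=\lfloor y\rfloor$,

$$\pi[42y,\infty)\le2\sum_{n>k}42nq_n\le84\,G(4y)\sum_{n\ge2}n4^{-n}\le17\,G(4y).\qquad\square$$

PROOF OF THEOREM 1.1. By rescaling time we may take $h=1$. Let $x_0\ge0$ be the smallest number with $P(X_1^*\le x_0)\ge1/2$. Write

$$X=\tilde X+J^+-J^-,$$

where $J^+$ and $J^-$ sum the moduli of the positive and negative jumps that exceed $2x_0$ in modulus. On $\{X_1^*\le x_0\}$ there are no such jumps up to time $1$. So $J^\pm$ are compound Poisson processes, the three terms are independent, and

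$$P(J_1^+=J_1^-=0)\ge1/2,\qquad P(\tilde X_1^*\le x_0)\ge1/2.\tag{2.8}$$

Let $\mu$ and $v$ be the mean and variance of $\tilde X_1$, and put $\rho=1\wedge\inf\{t:|\tilde X_t|>x_0\}$. Then $E\rho\ge1/2$ and $|\tilde X_\rho|\le3x_0$. Wald's identities

$$\mu E\rho=E\tilde X_\rho,\qquad vE\rho=E(\tilde X_\rho-\mu\rho)^2$$

give $|\mu|\le6x_0$ and $v\le162x_0^2$. Hence $\tilde X_t=\mu t+13x_0Z_t$ with $Z$ as in Lemma 2.3. If $x_0=0$, then $\tilde X$ vanishes and the terms involving $Z$ below are omitted.

Apply Lemma 2.3 twice in succession, obtaining $(Z',\xi_1)$ and $(Z'',\xi_2)$. If $t\le s\le t+1$ and $t'=\min(s,\lfloor t\rfloor+1)$, then

$$Z_s\le Z'_{t'}+\xi_1\le Z''_t+\xi_1+\xi_2.$$

Carry out this construction independently of $J^\pm$, and define

$$X^{(+)}_t=\mu t+13x_0Z''_t+(J^+_{1+t}-J^+_1)-J^-_t,\qquad\xi^{(+)}=6x_0+13x_0(\xi_1+\xi_2)+J_1^+.$$

Then $X^{(+)}$ is a copy of $X$, independent of $\xi^{(+)}$. Since $J^\pm$ are nondecreasing, the upper bound in (1.3) holds.

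For $x<x_0$, the right side of (1.4) exceeds $1$, so let $x\ge x_0$. If $J_1^+>2x$, $J_1^-=0$ and $\tilde X_1^*\le x_0$, then $X_1>x$. By (2.8) and independence,

$$P(J_1^+>2x)\le4P(X_1^*>x).$$

By Lemma 2.3 and (2.8),

$$P(\xi_i\ge42x/x_0)\le17\,G(4x/x_0)\le17P(\tilde X_1^*>x)\le34P(X_1^*>x),\qquad i=1,2.$$

Outside these three events, $\xi^{(+)}\le(6+13\cdot84+2)x=1100x$. This proves (1.4). $\square$

PROOF OF PROPOSITION 1.2. By (1.2),

$$\limsup\hat S_n/b_n\le\limsup M_n/b_n\le\limsup S_n^{(+)}/b_n.$$

The outer terms have the same law, so all three are equal a.s. The other assertions about limits follow in the same way. The first inequality in (1.5) follows from (1.2) and the independence of $\xi^{(+)}$ and $S^{(+)}$. The second holds because $\hat S_n\le M_n$. $\square$

PROOF OF THEOREM 1.3. (i) Sufficiency follows from Theorem 1.1. Conversely, let $X$ be standard Brownian motion. Then $M_n-\hat S_n$ is independent of $\hat S_n$ and distributed as $(\tau_{n+1}-\tau_n)^{1/2}|X_1|$. From (1.2) we have $Ee^{-M_n}\ge Ee^{-\xi^{(+)}}Ee^{-\hat S_n}$. Hence

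$$E\exp\{-(\tau_{n+1}-\tau_n)^{1/2}|X_1|\}\ge Ee^{-\xi^{(+)}}>0\qquad\text{for all }n,$$

and the spacings are bounded.

(ii) By (1.6) and Markov's inequality, there is an $h>0$ with

$$P(T>t+h)\le\tfrac12P(T>t),\qquad t\ge0.\tag{2.9}$$

Rescale $X$ so that $P(X_h^*\le1)\ge1/2$. A *block* $\omega$ consists of a lifetime $T$ and a path on $[0,T]$. Let $Q$ now be the law of the block $(X_t,0\le t\le T)$, and put $Y(\omega)=\omega_T$. The *checkpoints* of a block are the multiples of $h$ in $[0,T)$, together with $T$. Let $m(\omega)$ be the maximum of $\omega$ over its checkpoints.

First apply Theorem 1.1, independently of the grid. This reduces the problem to bounding $\hat S_n+m(\omega_{n+1})$ in place of $M_n$, where $\omega_1,\omega_2,\ldots$ are the successive blocks. By Lemma 2.1, it is then enough to find a law $\pi$, and pairs $(w,\omega')$ and $(w',\omega)$ each with law $\pi\otimes Q$, such that

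$$w+Y(\omega')=w'+Y(\omega),\qquad m(\omega)\le w.\tag{2.10}$$

Given a block with $m(\omega)>0$, delete its path up to the first checkpoint at which the maximum is attained. Restart the remainder from $0$, and let $D\ge0$ be its duration. Draw a new lifetime $T'$ from the law of $T$ given $D<T\le D+h$. Extend the remainder to lifetime $T'$ by an independent path of $X$ conditioned to stay in $[-1,1]$. Call the resulting block $c$, and put $u=Y(\omega)-Y(c)$. Then

$$m(c)\le1,\qquad|u-m(\omega)|\le1.\tag{2.11}$$

The first conditioning event has probability at least $\frac12P(T>D)$, by (2.9), and the second has probability at least $\frac12$. So on the event that the maximum is first attained at $gh<T$, where $g\ge1$, the joint law of $(m(\omega),D,c)$ is at most

$$P(X_{gh}\in dm)\,P(T-gh\in dD)\,\frac{4}{P(T>D)}\,\mathbf 1_{\{D<T'\le D+h\}}\,Q(dc),$$

where $T'$ is the lifetime of $c$. By (2.9), for $Q$-almost every $c$,

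$$\int_{[T'-h,T')\cap(0,\infty)}\frac{P(T-gh\in dD)}{P(T>D)}\le\frac{P(T\ge t+(g-1)h)}{P(T\ge t)}\bigg|_{t=T'}\le2^{1-g}.$$

If the maximum is first attained at $T$, then $D=0$, and the law of $(m(\omega),c)$ on this event is at most $4P(X_T\in dm)Q(dc)$. Altogether, the law of $(m(\omega),c)$ on $\{m(\omega)>0\}$ is at most $\Lambda\otimes Q$, where $\Lambda$ is the finite measure

$$\Lambda=4P(X_T\in\cdot)+4\sum_{g\ge1}2^{1-g}P(X_{gh}\in\cdot).$$

Choose an integer $j_0\ge2$ with $4\Lambda[j_0,\infty)<1$, and define measures on the integers by

$$\lambda=\sum_{j\ge j_0}\Lambda[j,j+1)\,(\delta_{j-1}+\delta_j+\delta_{j+1}+\delta_{j+2}),\qquad\kappa=\delta_{j_0}*\sum_{k\ge0}\lambda^{*k}.$$

Then $\kappa$ is finite, is carried by $[j_0,\infty)$, and satisfies $\lambda*\kappa\le\kappa$. Let $\pi$ have density $p(w)$ proportional to $\kappa\{\lfloor w\rfloor\}$. If $m\in[j,j+1)$ and $|\zeta|\le1$, then $\lfloor w\rfloor-\lfloor w-m+\zeta\rfloor$ lies in $\{j-1,\ldots,j+2\}$. Therefore

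$$\int_{[j_0,\infty)}\sup_{|\zeta|\le1}p(w-m+\zeta)\,\Lambda(dm)\le p(w).\tag{2.12}$$

Take $B=\{(w,\omega):j_0\le w<m(\omega)\}$, with partners $(w+u,c)$. By (2.11) the partners lie outside $B$, and by (2.11) and (2.12) the image of $(\pi\otimes Q)|_B$ is at most $\pi\otimes Q$. So Lemma 2.2 applies. The resulting coupling satisfies (2.10), because on $B$ we have $m(c)\le w$ and $m(\omega)\le w+u$.

(iii) Let $X$ be standard Brownian motion and put $F(x)=P(X_T\le-x)$. Choose $K>0$ with $P(\xi^{(+)}\le K)\ge1/2$. For $x\ge0$, (1.2) and the reflection principle give

$$\tfrac12F(x+K)\le\tfrac12F(x)\le P(M_0\le K,\ \hat S_1\le K-x)=F(x-K)-F(x+K).$$

Thus $F(x+K)\le\frac23F(x-K)$, and $F$ decays exponentially. Hence $Ee^{\theta^2T/2}=Ee^{-\theta X_T}<\infty$ for small $\theta>0$. $\square$

For Theorem 1.4 we first treat two special cases.

LEMMA 2.4. *The conclusion of Theorem 1.4 holds for any Lévy process $Z$ whose jumps are bounded above and which has $EZ_1\in[-\infty,0)$.*

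PROOF. The function $\psi(\theta)=\log Ee^{\theta Z_1}$ is finite for $\theta>0$, and $\psi'(0+)=EZ_1<0$. Fix $\theta>0$ with $\psi'(\theta)\le0$. For any $\varepsilon>0$, the variable $Y=Z_\varepsilon$ then satisfies $E(Ye^{\theta Y})\le0$.

Let $a$ and $b$ be exponential variables of rate $\theta$, with $a,b,Y$ independent, and put $W=a+b+Y$. Conditioning on $Y$ gives, for real $u$,

$$P(a>u,\ W\in dz)=\theta^2e^{-\theta z}E\big[e^{\theta Y}(z-Y-u^+)^+\big]\,dz,$$

$$P(b+Y>u,\ W\in dz)=\theta^2e^{-\theta z}E\big[e^{\theta Y}(z-\max(Y,u))^+\big]\,dz.$$

The first expectation is at least the second. This is immediate if $u\le0$ or $u\ge z$. If $0<u<z$, the difference of the two positive parts is at least $(z-Y-u)-(z-u)=-Y$, and $E(Ye^{\theta Y})\le0$.

So, given $W$, the variable $b+Y$ is stochastically smaller than $a$. Couple the conditional quantiles and use the symmetry between $a$ and $b$. This yields triples $(a,b,Y')$ and $(a',b',Y)$, each with the above product law, such that

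$$a+b+Y'=a'+b'+Y,\qquad Y+a'\le a.$$

Apply Lemma 2.1 with $\beta=(a,b)$, and let $S$ and $S'$ be the walks with steps $Y_n$ and $Y_n'$. Then $S_n+a_n$ is nonincreasing, and $S_n+a_n+b_n=S'_n+\xi$, where $\xi=a_0+b_0$. Hence $S_k\le S'_n+\xi$ for all $k\ge n$. The variable $\xi$ is independent of $S'$, and its law does not depend on $\varepsilon$.

Take $\varepsilon=2^{-j}$ and, using fresh randomness, interpolate the two walks to copies $Z,Z'$ of the process indexed by the dyadic rationals. The laws of $(Z,Z',\xi)$ are tight in the product topology, because the laws of $Z$ and of $(Z',\xi)$ do not depend on $j$. Any weak limit point has these same marginals and satisfies $Z_s\le Z'_t+\xi$ for all dyadic $s\ge t$. Taking right limits completes the proof. $\square$

LEMMA 2.5. *Let $S$ be a random walk with $S_n\to-\infty$ a.s., whose steps are bounded below by $-K$. There are a copy $S'$ and a variable $\xi\ge0$, independent of $S'$, such that $S_k\le S'_n+\xi$ for all $k\ge n$, and $P(\xi>0)\le P(\sup_nS_n>0)$.*

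PROOF. Let $(S_n',n\in\mathbb Z)$ be a two-sided copy of the walk with $S'_0=0$. Call $n$ a *record* if $S'_n\le S'_k$ for all $k\le n$. By time reversal, $0$ is a record with probability $P(\sup_nS_n=0)$, which is positive.

The records cut the steps into a stationary renewal sequence of segments. The segment containing step $1$ is length-biased, and that step is uniformly placed in it. The other segments are independent copies of the walk stopped at its first time $n\ge1$ in $(-\infty,0]$.

Reverse the order of the steps within every segment. The new sequence has the same description, with the segment law replaced by its reversal. So does the sequence obtained by reversing all the original steps about step $1$. The latter is i.i.d. with the original step law, and hence so is the former.

The new steps are the increments of the path

$$\check S_k=S'_g+S'_d-S'_{g+d-k},\qquad g\le k\le d,$$

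where $g<d$ are consecutive records. For $g<k<d$ we have $S'_{g+d-k}>S'_g$, so $\check S_k<S'_d\le S'_g=\min_{n\le k}S'_n$. At records, $\check S_k=\min_{n\le k}S'_n$. Thus $S_k:=\check S_k-\check S_0$ satisfies $S_k\le S'_n-\check S_0$ for all $k\ge n$.

Now let $g\le0<d$ be the records on either side of the origin. Since the steps are at least $-K$,

$$-\check S_0=-S'_g+(S'_{d-|g|}-S'_d)\le-S'_g+K|g|=:\xi.$$

This variable depends only on the steps up to time $0$, so it is independent of $(S'_n,n\ge0)$. It is nonnegative, and it vanishes when $0$ is a record. $\square$

PROOF OF THEOREM 1.4. Let $J^+$ and $J^-$ now sum the moduli of the positive and negative jumps of $X$ that exceed $1$ in modulus.

Suppose first that $EJ_1^+<\infty$. Then $EX_1\in[-\infty,0)$, and we can choose $\varepsilon$ with $EJ_1^+<\varepsilon<EJ_1^+-EX_1$. Put $V_t=J_t^+-\varepsilon t$. The process $X-V$ is independent of $V$ and is covered by Lemma 2.4. Apply Lemma 2.5 to the walk $(V_n)$, and interpolate the new walk to a copy $V'$ of $V$. For $s\ge t$,

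$$V_s\le V_{\lceil s\rceil}+\varepsilon\le V'_{\lfloor t\rfloor}+\xi+\varepsilon\le V'_t+\xi+2\varepsilon.$$

Adding the two bounds gives (1.7).

Now suppose that $EJ_1^+=\infty$. Then also $EJ_1^-=\infty$, by the strong law. We use Erickson's test [7], which concerns a random walk $S$ whose step $Y$ has $EY^+=EY^-=\infty$. It states that $S_n/n\to-\infty$ a.s. if

$$\int_{(0,\infty)}\frac{x\,P(Y\in dx)}{\int_0^xP(Y<-y)\,dy}<\infty,\tag{2.13}$$

and that $\limsup S_n/n=+\infty$ a.s. otherwise.

Since $X_t\to-\infty$ and $X-J^++J^-$ has finite mean, (2.13) holds for the jumps of $J^+-J^-$. It still holds if the rate of $J^-$ is multiplied by a positive constant. Split $J^-$ by thinning into independent processes $H^0,H^1,\ldots$, assigning each jump to $H^k$ with probability $2^{-k-1}$. Then $J^+_t-H^k_t\to-\infty$ a.s. for every $k$.

Let $J^{>a}$ be the sum of the jumps of $J^+$ exceeding $a$. After some finite random time, $J^+-H^k$ is negative. Up to that time, $J^{>a}$ vanishes if $a$ is large enough. We can therefore choose $1<a_1<a_2<\cdots$, tending to infinity, such that

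$$P\Big(\sup_t\,(J^{>a_k}_t-H^k_t)>0\Big)<2^{-k},\qquad k\ge1.$$

Let $L^k=J^{>a_k}-J^{>a_{k+1}}$, and let $H^{k,b}$ be the sum of the jumps of $H^k$ not exceeding $b$. For some $b_0$, the process $L^k-H^{k,b_0}$ has negative mean. After a finite random time, therefore, $L^k-H^{k,b}$ is negative for all $b\ge b_0$. Up to that time it equals $L^k-H^k$ if $b$ is large enough. So we can choose $b_k$ such that $V^k=L^k-H^{k,b_k}$ has negative mean and

$$P\Big(\sup_tV^k_t>0\Big)<2^{-k}.$$

The $V^k$, $k\ge1$, are independent compound Poisson processes. Each has bounded jumps, and their total jump rate is finite. Apply Lemma 2.5 to the jump chain of each, keeping the jump times unchanged. This gives (1.7) for $V^k$, with a starting point $\xi_k$ satisfying $P(\xi_k>0)<2^{-k}$. By the Borel–Cantelli lemma, $\sum_k\xi_k<\infty$ a.s.

The remainder $X-\sum_{k\ge1}V^k$ is a Lévy process independent of the $V^k$. Its jumps are bounded above by $a_1$, and its mean is $-\infty$ because it includes $-H^0$. So Lemma 2.4 applies to it. Taking all these couplings independent and adding them proves (1.7). $\square$

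## REFERENCES

[1] ALBRECHER, H. and IVANOVS, J. (2017). Strikingly simple identities relating exit problems for Lévy processes under continuous and Poisson observations. *Stochastic Process. Appl.* **127** 643–656. arXiv:1507.03848.

[2] BOXMA, O., KELLA, O. and MANDJES, M. (2022). On fluctuation-theoretic decompositions via Lindley-type recursions. arXiv:2212.01811.

[3] BOXMA, O. and MANDJES, M. (2021). A decomposition for Lévy processes inspected at Poisson moments. arXiv:2110.12256.

[4] BURKE, P. J. (1956). The output of a queuing system. *Oper. Res.* **4** 699–704.

[5] CROYDON, D. A. and SASADA, M. (2020). Detailed balance and invariant measures for discrete KdV- and Toda-type systems. arXiv:2007.06203.

[6] DONEY, R. A. (2004). Stochastic bounds for Lévy processes. *Ann. Probab.* **32** 1545–1552.

[7] ERICKSON, K. B. (1973). The strong law of large numbers when the mean is undefined. *Trans. Amer. Math. Soc.* **185** 371–381.

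[8] KELLY, F. P. (1979). *Reversibility and Stochastic Networks*. Wiley, Chichester.

[9] KUZNETSOV, A., KYPRIANOU, A. E., PARDO, J. C. and VAN SCHAIK, K. (2011). A Wiener–Hopf Monte Carlo simulation technique for Lévy processes. *Ann. Appl. Probab.* **21** 2171–2190.

[10] O'CONNELL, N. and YOR, M. (2001). Brownian analogues of Burke's theorem. *Stochastic Process. Appl.* **96** 285–304.

[11] PITMAN, J. W. (1975). One-dimensional Brownian motion and the three-dimensional Bessel process. *Adv. in Appl. Probab.* **7** 511–526.

[12] PRUITT, W. E. (1981). The growth of random walks and Lévy processes. *Ann. Probab.* **9** 948–956.

[13] TANAKA, H. (1989). Time reversal of random walks in one-dimension. *Tokyo J. Math.* **12** 159–174.
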